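# Uniform post-test inference in proxy-SVARs with proxies of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelini, Cavaliere and Fanelli (2024) pre-test the relevance of the proxies in a structural VAR by checking the normality of $N$ bootstrap draws. Their theory covers two cases, fixed and local-to-zero relevance, and assumes an Edgeworth expansion. We apply their test to one linear combination of the bootstrap impact coefficients and derive its limit behaviour uniformly over the strength and rank of any number of proxies, without that assumption. We obtain the exact asymptotic power function: the test changes from acceptance to rejection when the smallest singular value of the relevance matrix is of order $(N/T)^{1/4}$. The two-step confidence set for an impulse response, Wald after acceptance and robust after rejection, is uniformly valid. The rates are sharp. Wald intervals can undercover at strength $T^{-1/4}$, and the moving block bootstrap with block length $\ell$ gives correct size only if $N=o(T/\ell)$. For other coordinates of the bootstrap estimator, both uniform validity and uniform independence can fail.

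## 1. Introduction

Proxy-SVARs identify structural shocks from their covariance with external variables (Mertens and Ravn, 2013; Stock and Watson, 2018). When this covariance is small, Wald inference on impulse response functions [IRFs] is unreliable and robust methods are needed (Montiel Olea, Stock and Watson, 2021; Jentsch and Lunsford, 2022).

Angelini, Cavaliere and Fanelli (2024), henceforth ACF, propose to instrument the non-target shocks, estimate the model by minimum distance [MD], and screen the proxies with a normality test on $N$ draws from the moving block bootstrap [MBB]. Their Propositions 5–7 state that the test has correct size under strong proxies, is consistent against local-to-zero proxies, and is asymptotically independent of the sample statistics in both cases.

Three questions remain open there.

- The size result assumes that the bootstrap cdf is within $O_p(T^{-1/2})$ of the normal cdf.
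- Local power is not derived, and the stated alternative has all proxies weak at the rate $T^{-1/2}$.
- Uniformity in the strength of the proxies is explicitly not claimed. It is therefore not known whether passing the test justifies a Wald interval.

This paper answers the three questions. We keep ACF's test statistic and apply it to a linear combination of the bootstrap impact coefficients that is normal to the surface on which those coefficients lie. Let $\lambda$ be the smallest singular value of the relevance matrix. Proposition 1 shows that, given the data, the statistic behaves as a $N(\Delta_T,1)$ variable, where $\Delta_T$ is explicit, non-random and of exact order $(N/T)^{1/2}\lambda^{-2}$. The result is uniform over all relevance matrices, including singular ones, and needs only mixing and cumulant conditions. It yields the power function and uniform independence from the entire sample. Proposition 3 then shows that the two-step confidence set for an IRF is uniformly valid.

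The remaining propositions show why the conditions take this form. The assumed $O_p(T^{-1/2})$ bound is false for the MBB: the exact order is $(\ell/T)^{1/2}$, so $N=o(T)$ must be replaced by $N=o(T/\ell)$ (Proposition 2). Gaussian draws restore the full range $N=o(T)$. Wald intervals can fail when $\lambda\asymp T^{-1/4}$, and the test based on a relevance coefficient can miss this (Proposition 4). Finally, for an individual impact coefficient, ACF's independence result is not uniform (Proposition 5).

The closest later work is Cavaliere, Fanelli and Georgiev (2025). They extend the testing principle to general models, assume a convergence rate for the bootstrap cdf, and prove the absence of pre-testing bias under the null. Junare (2026) applies the principle to non-Gaussian SVARs. Lewis and Mertens (2025, 2026) develop first-stage tests that target the bias of the estimator.

Two-step procedures with coverage guarantees, based on other selection rules, appear in Andrews and Cheng (2012) and Andrews (2018). The role of the rate $T^{1/4}$ in nonlinear moment problems is due to Antoine and Renault (2009, 2012), and our Lemma S.6 adapts their argument. The link between weak identification and curvature is studied by Andrews and Mikusheva (2016). That the MBB is not centred at the sample mean is classical (Künsch, 1989; Lahiri, 1991).

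Section 2 gives a motivating example. Sections 3 and 4 set out the model and the assumptions. Section 5 contains the results and Section 6 concludes. Auxiliary lemmas and all proofs are in the Supplement.

## 2. Motivating example

Consider one target shock $\varepsilon_{1,t}$ and $n-1$ non-target shocks $\varepsilon_{2,t}$, with
$$Y_t=u_t=\varepsilon_t\sim \text{iid }N(0,I_n),\qquad w_t=\lambda_T\varepsilon_{2,t}+v_t,\qquad v_t\sim\text{iid }N(0,I_{n-1}),\tag{1}$$
where $\{v_t\}$ is independent of $\{\varepsilon_t\}$. The investigator fits a VAR(1) and uses $w_t$ to estimate $\gamma=1$, the impact of $\varepsilon_{1,t}$ on the first variable.

The estimated impact vector lies on the ellipsoid $\{b:b'\hat\Sigma_u^{-1}b=1\}$. The proxies locate it along this surface with an error of order $1/(T^{1/2}\lambda_T)$. Since the surface is curved, this creates an error of order $1/(T\lambda_T^2)$ in the normal direction. In that direction the ordinary sampling error, which comes from $\hat\Sigma_u$, is only of order $T^{-1/2}$. The ratio of the two errors is $T^{-1/2}\lambda_T^{-2}$.

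In (1), $\gamma$ is the normal coordinate, so Wald inference on it requires $T^{1/4}\lambda_T\to\infty$. A pre-test must therefore detect much more than local-to-zero proxies. The same geometry suggests how: the bootstrap impact coefficients of the instrumented shocks also lie on a curved surface, and their normal coordinate is distorted by the same ratio. Section 5 makes this precise.

## 3. Model and estimators

The model is
$$Y_t=\Pi X_t+u_t,\qquad u_t=B\varepsilon_t,\qquad w_t=\Lambda\tilde\varepsilon_{2,t}+v_t\qquad(t=1,\dots,T).\tag{2}$$
Here $Y_t$ is $n\times1$, $X_t$ stacks $l$ lags, $B$ is nonsingular and $E\varepsilon_t\varepsilon_t'=I_n$. The first $k\ge1$ shocks are the targets. The vector $\tilde\varepsilon_{2,t}$ contains $s\in\{1,\dots,n-k\}$ non-target shocks, with impact coefficients $\tilde B_{\bullet2}$, and $v_t$ is uncorrelated with $\varepsilon_t$. Hence $\Sigma_{u,w}:=Eu_tw_t'=\tilde B_{\bullet2}\Lambda'$.

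The $s\times s$ matrix $\Lambda$ may have any rank. Its smallest singular value, denoted by $\lambda$, is also the smallest singular value of $\Sigma_u^{-1/2}\Sigma_{u,w}$.

Let $\sigma$ collect $\operatorname{vech}\Sigma_u$ and $\operatorname{vec}\Sigma_{u,w}$; we identify it with the pair $(\Sigma_u,\Sigma_{u,w})$. Let $\delta:=((\operatorname{vec}\Pi)',\sigma')'$. Its estimator $\hat\delta$ consists of the least squares estimator $\hat\Pi$, $\hat\Sigma_u:=T^{-1}\sum\hat u_t\hat u_t'$ and $\hat\Sigma_{u,w}:=T^{-1}\sum\hat u_tw_t'$.

The first $k$ rows of $B^{-1}$ form the matrix $A_{1\bullet}$, a known affine function of the free parameters $\alpha$. They satisfy
$$g(\sigma,\alpha):=\begin{pmatrix}\operatorname{vech}(A_{1\bullet}\Sigma_uA_{1\bullet}'-I_k)\\ \operatorname{vec}(A_{1\bullet}\Sigma_{u,w})\end{pmatrix}=0.$$
Let $G_\alpha$ and $G_\delta$ be the Jacobians of $g$, let $V_\delta$ be the asymptotic covariance matrix of $\hat\delta$, and set $W:=(G_\delta V_\delta G_\delta')^{-1}$. ACF's two-step MD estimator $\hat\alpha$ minimizes $g(\hat\sigma,\cdot)'\hat Wg(\hat\sigma,\cdot)$ over a compact set $\mathcal P_\alpha$. The matrix $\hat W$ is evaluated at a first-step estimator that uses identity weights.

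Let $\mathcal C$ be the companion matrix and $J:=(I_n,0)'$. The parameter of interest, $\gamma=f(\delta,\alpha)$, is one element of the IRF matrix $J'\mathcal C^hJ\Sigma_uA_{1\bullet}'$ at a fixed horizon $h$. For $\lambda>0$ its delta-method variance is
$$V_\gamma:=\psi'V_\delta\psi,\qquad \psi:=f_\delta-G_\delta'WG_\alpha(G_\alpha'WG_\alpha)^{-1}f_\alpha,$$
where $f_\delta$ and $f_\alpha$ are gradients. With plug-in estimates, the Wald interval is
$$CS_W:=\big[\hat\gamma\pm c_\nu(\hat V_\gamma/T)^{1/2}\big].$$
Throughout, $\Phi$ and $\phi$ are the standard normal cdf and density, and $c_\nu:=\Phi^{-1}(1-\nu/2)$.

## 4. Assumptions and asymptotics

We consider a class $\mathcal P$ of models (2) with fixed dimensions. The constants $M<\infty$ and $\rho<1$, and the envelopes below, are common to all $P\in\mathcal P$.

Put $\eta_t:=(u_t',w_t')'$. For a vector $e=(u',w')'$, let $\zeta(e)$ collect $\operatorname{vech}(uu')$ and $\operatorname{vec}(uw')$, and let $\zeta_t:=\zeta(\eta_t)-\sigma$. Let $X_t^\circ$ be the stationary version of $X_t$, with covariance matrix $Q_X$. Then $V_\delta$ is the long-run covariance matrix of
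$$\xi_t:=\big(\operatorname{vec}(u_tX_t^{\circ\prime}Q_X^{-1})',\zeta_t'\big)'.$$
We write $V$ for the long-run covariance matrix of $\zeta_t$.

**Assumption 1 (Reduced form).**

(i) $|\mathcal C^j|\le M\rho^j$ for all $j\geq 0$, and $X_1$ is fixed with $|X_1|\le M$.

(ii) $\eta_t$ is a strictly stationary, zero-mean weak white noise. Its $\alpha$-mixing coefficients are bounded by a fixed sequence that tends to zero.

(iii) The joint cumulants of $\eta_t$ up to order eight are bounded in absolute value by fixed summable functions of the lags.

(iv) The eigenvalues of $\Sigma_u$ and $V_\delta$ are at least $1/M$.

This is a uniform version of ACF's reduced-form conditions, with the proxies in innovation form. It allows conditional heteroskedasticity and zero-censored proxies. The next assumption is used only for inference on $\gamma$.

**Assumption 2 (Structural form).**

(i) $\alpha\in\mathcal P_\alpha$ is at distance at least $1/M$ from the boundary.

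(ii) $|g((\Sigma_u,\tilde B_{\bullet2}),\tilde\alpha)|\ge|\tilde\alpha-\alpha|/M$ for all $\tilde\alpha\in\mathcal P_\alpha$.

(iii) $V_\gamma\ge1/M$ whenever $\lambda>0$.

Part (ii) says that $\alpha$ would be identified if $\Lambda$ were the identity. It combines ACF's rank condition with uniqueness, and does not restrict the actual $\Lambda$. Part (iii) excludes the degenerate IRFs for which the delta method fails even with strong proxies (Benkwitz, Lütkepohl and Neumann, 2000).

We take $\hat V_\delta$ to be consistent uniformly on $\mathcal P$. The overlapping-block estimator applied to the sample analogue of $\xi_t$ qualifies; see the proof of Lemma S.1.

**Assumption 3 (Tuning).** $N\to\infty$, and the block length satisfies $T^{1/12}\le\ell\le T^{1/2}$ for large $T$.

## 5. Testing instrument relevance

### 5.1 The bootstrap statistic

Let $\hat\eta_t:=(\hat u_t',w_t')'$. For $0\le j\le T-\ell$ and $1\le i\le\ell$, define
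$$e_{j,i}:=\hat\eta_{j+i}-\bar\eta_i,\qquad \bar\eta_i:=\frac1{T-\ell+1}\sum_{j=0}^{T-\ell}\hat\eta_{j+i}.$$
Let $\hat V$ be the covariance matrix of $\ell^{-1/2}\sum_{i\le\ell}\zeta(e_{j,i})$ when $j$ is uniformly distributed. We consider two ways of drawing $\sigma^*$.

*MBB draws* (Brüggemann, Jentsch and Trenkler, 2016). Concatenate independent, uniformly drawn blocks $(e_{j,1},\dots,e_{j,\ell})$ and keep the first $T$ terms $e_t^*=(u_t^{*\prime},w_t^{*\prime})'$. Generate $Y_t^*=\hat\Pi X_t^*+u_t^*$ from $X_1^*=X_1$, re-estimate the VAR, and compute $\sigma^*$ in the same way as $\hat\sigma$.

*Gaussian draws.* Draw $\sigma^*$ from $N(\hat\sigma,\hat V/T)$.

For $\sigma=(\Sigma,\Xi)$ with $\Sigma$ positive definite and $\Xi$ of rank $s$, define $R(\sigma)$ and $\beta(\sigma)$ by
$$R'R=\Xi'\Sigma^{-1}\Xi,\qquad \beta=\Xi R^{-1},$$
with $R$ upper triangular with positive diagonal. Then $\beta'\Sigma^{-1}\beta=I_s$. Hats and stars denote evaluation at $\hat\sigma$ and $\sigma^*$. The pair $(\hat\beta,\hat R')$ is ACF's estimator of $(\tilde B_{\bullet2},\Lambda)$ under a triangular normalization of $\Lambda$. We do not require the true $\Lambda$ to be triangular.

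Write a perturbation of $\sigma$ as $z=(z_u,z_w)$, with $z_u$ symmetric $n\times n$ and $z_w$ of size $n\times s$. Define
$$L(z):=\tfrac12\operatorname{tr}(\beta'\Sigma_u^{-1}z_u\Sigma_u^{-1}\beta),\qquad \omega^2:=\operatorname{Var}L(Z),\quad Z\sim N(0,V).$$
Our bootstrap statistic is
$$\Gamma^*:=\frac{T^{1/2}}{\hat\omega}\operatorname{tr}\big\{\hat\beta'\hat\Sigma_u^{-1}(\beta^*-\hat\beta)\big\},\tag{3}$$
where $\hat\omega$ is computed from $(\hat\sigma,\hat V)$. This is a linear combination of the elements of $\beta^*-\hat\beta$, divided by its delta-method standard error.

Fix any $x\in\mathbb R$. Let $P^*$ denote probability given the data, let $F_T^*(x):=P^*(\Gamma^*\le x)$, and let $F_{T,N}^*(x)$ be the corresponding frequency in $N$ independent draws. As in ACF, set
$$\tau^*:=N^{1/2}\,\frac{F^*_{T,N}(x)-\Phi(x)}{U(x)^{1/2}},\qquad U(x):=\Phi(x)(1-\Phi(x)).\tag{4}$$
The test at level $\nu_0$ accepts relevance on the event $\mathcal A_T:=\{|\tau^*|\le c_{\nu_0}\}$. At $x=0$ it is a sign test and $\hat\omega$ is not needed.

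If a draw leaves $\beta^*$ undefined, we set $\Gamma^*=-\infty$. If the sample quantities in (3) are undefined, we set $\tau^*=+\infty$.

### 5.2 Size and power

The rate condition on the number of draws is
$$N\ell/T\to0\ \text{ for MBB draws},\qquad N/T\to0\ \text{ for Gaussian draws}.\tag{5}$$
Let $\dot\beta$ be the derivative of $\beta(\cdot)$ at the true $\sigma$. For $\lambda>0$ define
$$b_T:=\frac{\phi(x)}{2\omega T^{1/2}}\,E\Big[\operatorname{tr}\{(\dot\beta Z)'\Sigma_u^{-1}(\dot\beta Z)\}\,\Big|\,L(Z)=x\omega\Big],\qquad \Delta_T:=\frac{N^{1/2}b_T}{U(x)^{1/2}}.\tag{6}$$
For $\lambda=0$ set $\Delta_T:=+\infty$.

**Proposition 1 (Bootstrap test at every strength).** *Let Assumptions 1 and 3 and condition (5) hold. There are constants $0<c<C<\infty$ such that, for all $P\in\mathcal P$,*
$$c\,(N/T)^{1/2}\lambda^{-2}\le\Delta_T\le C\,(N/T)^{1/2}\lambda^{-2}.$$
*Moreover, with $Z_0\sim N(0,1)$, for every interval $I\subset\mathbb R$ that is bounded above,*
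$$\sup_{P\in\mathcal P}E_P\big|P^*(\tau^*\in I)-\Pr(Z_0+\Delta_T\in I)\big|\to0.$$

**Corollary 1 (Power and independence).** *Under the conditions of Proposition 1:*

*(i) Uniformly on $\mathcal P$,*
$$P(\mathcal A_T)=\Phi(c_{\nu_0}-\Delta_T)-\Phi(-c_{\nu_0}-\Delta_T)+o(1).$$
*Along a sequence of models, the rejection probability tends to $\nu_0$ if and only if $\lambda(T/N)^{1/4}\to\infty$. It tends to one if and only if $\lambda(T/N)^{1/4}\to0$.*

*(ii) With $\mathcal E$ ranging over all events determined by the sample,*
$$\sup_{P\in\mathcal P}\sup_{\mathcal E}\big|P(\mathcal E\cap\{\tau^*\in I\})-P(\mathcal E)P(\tau^*\in I)\big|\to0.$$

Three remarks follow.

(i) Only the smallest singular value determines the order of $\Delta_T$. The test detects one weak proxy among strong ones. It also detects proxies that are individually strong but load on the same shock.

(ii) For $s=1$, $x=0$ and iid Gaussian $\eta_t$, formula (6) becomes
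$$\Delta_T=\frac{n-1}{\operatorname{corr}(w_t,\tilde\varepsilon_{2,t})^2}\Big(\frac N{\pi T}\Big)^{1/2}.$$

(iii) The drift is always positive, so a one-sided test has higher asymptotic power. Proposition 3 below also holds for that test, with the same proof.

### 5.3 The number of bootstrap draws

Let $\theta(\sigma)$ collect the elements of $\beta$ and $R$. The next result concerns any statistic of the form
$$\Gamma^*=T^{1/2}\hat d'(\theta^*-\hat\theta)/\hat\omega,\tag{7}$$
where $\hat d\to_pd$, the gradient of $d'\theta(\cdot)$ at $\sigma$ is nonzero, and $\hat\omega^2$ is the delta-method variance based on $\hat V$. This includes (3). It also includes each coordinate of ACF's standardized vector when that vector is computed from $\hat V$.

**Proposition 2 (Exact order of the MBB error).** *Fix a model with $\lambda>0$, let Assumptions 1 and 3 hold, and use MBB draws. For any statistic (7),*
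$$(T/\ell)^{1/2}\{F_T^*(x)-\Phi(x)\}\to_dN\big(0,\tfrac23\phi(x)^2\big).$$
*If $N\ell/T\to a\in[0,\infty)$, then*
$$\tau^*\to_dN\Big(0,\;1+\frac{2a\,\phi(x)^2}{3U(x)}\Big).$$
*If $N\ell/T\to\infty$, the test rejects with probability tending to one.*

Thus the hypothesis $F_T^*(x)-\Phi(x)=O_p(T^{-1/2})$ in ACF's Proposition 5 fails for these statistics. At $x=0$ no other standard error can repair it. Their recommended tuning, $N=[T^{1/2}]$ and $\ell\asymp T^{1/4}$, satisfies (5), so Proposition 2 does establish correct size for it.

The condition for Gaussian draws is also necessary. For a small fixed $\lambda>0$, Lemma S.5 gives $F_T^*(x)-\Phi(x)\ge cT^{-1/2}$ with probability tending to one. The test based on (3) therefore over-rejects along a subsequence unless $N/T\to0$.

### 5.4 Post-test inference on the IRFs

Let $CS_R$ be any robust confidence set computed from the sample, meaning that
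$$\liminf_{T\to\infty}\inf_{P\in\mathcal P}P(\gamma\in CS_R)\ge1-\nu.$$
Such a set exists without extra identifying restrictions. By Lemma S.1, one conservative choice is the projection set (cf. Dufour and Taamouti, 2005)
$$\big\{f(\tilde\delta,\tilde\alpha):\ T(\hat\delta-\tilde\delta)'\hat V_\delta^{-1}(\hat\delta-\tilde\delta)\le\chi^2_{\dim\delta,1-\nu},\ \tilde\alpha\in\mathcal P_\alpha,\ g(\tilde\sigma,\tilde\alpha)=0\big\}.$$
The two-step set $CS$ equals $CS_W$ on $\mathcal A_T$ and $CS_R$ otherwise.

**Proposition 3 (Uniform post-test validity).** *Let Assumptions 1–3 and condition (5) hold, and base the test on (3). Then*
$$\sup_{P\in\mathcal P}\big|P(\{\gamma\in CS_W\}\cap\mathcal A_T)-(1-\nu)P(\mathcal A_T)\big|\to0$$
*and*
$$\liminf_{T\to\infty}\inf_{P\in\mathcal P}P(\gamma\in CS)\ge1-\nu.$$

In particular, for every $p>0$, the coverage of $CS_W$ conditional on acceptance tends to $1-\nu$ uniformly over the models with $P(\mathcal A_T)\ge p$. No Bonferroni correction and no lower bound on proxy strength are needed.

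### 5.5 The threshold and the choice of direction

**Proposition 4 (Failure of Wald inference at $T^{-1/4}$).** *Consider (1) with $n\ge4$ and $\lambda_T^2=2^{1/2}/(aT^{1/2})$, where $a>0$. Let Assumption 3 hold.*

*(i) Assumptions 1 and 2 hold, and*
$$\frac{T^{1/2}(\hat\gamma-\gamma)}{\hat V_\gamma^{1/2}}\to_d\frac{Z_0-a\chi/2}{(1+a^2\chi)^{1/2}},$$
*where $\chi\sim\chi^2_{n-1}$ is independent of $Z_0\sim N(0,1)$. The limiting coverage of $CS_W$ is below $1-\nu$ for all sufficiently small $a$. As $a\to\infty$ it tends to $\Pr(\chi\le4c_\nu^2)$, which is arbitrarily small for large $n$.*

*(ii) Base the test on the studentized relevance coefficient $R_{11}^*$, with (5) and $N=O(T^{1/2})$. Then the acceptance probability is bounded away from zero, and the coverage of $CS_W$ conditional on acceptance has the same limit as in (i).*

By part (i), a pre-test that is asymptotically independent of the sample cannot validate Wald intervals if it accepts, with non-vanishing probability, at large multiples of $T^{-1/4}$.

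Conversely, take any $\lambda_T^0\to0$ with $T^{1/4}\lambda_T^0\to\infty$. Gaussian draws with $N=\lceil T(\lambda_T^0)^4\rceil$ put the detection boundary at $\lambda_T^0$, and Proposition 3 applies. In this sense the threshold $T^{-1/4}$ is optimal.

**Proposition 5 (Failure of uniform independence).** *Consider (1) with $n=2$ and $\lambda_T=N^{1/4}T^{-1/2}$. Let Assumption 3 hold, with $N\le T^{1/2}$ and $N\ell/T\to0$. Base the test on the studentized first element of $\beta^*$, and let $t_T$ be the sample $t$-ratio of that element, whose true value is zero. Then, for either type of draws,*
$$(\tau^*,t_T)\to_d\Big(Z_0+\frac{x^2\phi(x)}{2U(x)^{1/2}}Z_1,\ Z_1\Big),$$
*with $Z_0$ and $Z_1$ independent $N(0,1)$. For $x\neq0$ the two limits are dependent.*

## 6. Conclusions

Applied in the direction (3), the bootstrap pre-test has a known power function at every proxy strength and rank. It is uniformly asymptotically independent of the sample, and it delivers uniformly valid two-step inference on IRFs.

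The number of draws determines how demanding the test is. The choice $N\asymp T^{1/2}$ puts the boundary at $\lambda\asymp T^{-1/8}$, while a slowly growing $N$ brings it close to $T^{-1/4}$.

The results are asymptotic and concern the statistic (4). They do not cover the Doornik–Hansen and Lilliefors versions used in ACF's simulations. They also make no claim about coverage conditional on an outcome whose probability tends to zero.

---

# Supplement

## S.1 Notation

A convergence statement is uniform on $\mathcal P$ if it holds along every sequence $P_T\in\mathcal P$. All limits and stochastic orders below refer to an arbitrary such sequence. Assumptions 1 and 3 are maintained.

The positive constants $c$ and $C$ may change from line to line. They depend only on $x$, the dimensions and the bounds in the assumptions. The norm $|\cdot|$ is Euclidean, and $\|D\|_\Sigma^2:=\operatorname{tr}(D'\Sigma^{-1}D)$. We set
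$$\varrho_T:=(\ell/T)^{1/2},\qquad m:=\lfloor T/\ell\rfloor,\qquad \kappa:=T^{-1/2}\lambda^{-2}.$$

A *semialgebraic family* is the collection of fibres $\{z:(z,y)\in\mathcal S\}$ of one semialgebraic set $\mathcal S$. Since $R(\cdot)$ and $\beta(\cdot)$ are semialgebraic maps, the events $\{\Gamma^*\le x\}$ form such a family when viewed as sets of values of $z=T^{1/2}(\sigma^*-\hat\sigma)$.

We use two published inequalities.

**(BR)** (Bhattacharya and Ranga Rao, 1976, Section 13.) Let $U_1,\dots,U_m$ be iid in $\mathbb R^d$ with mean zero, identity covariance and $E|U_1|^4\le K$. Let $\Phi_d$ be the standard normal measure. There is $C=C(d,K)$ such that, for every Borel set $A$,
$$\Big|\Pr\Big(m^{-1/2}\sum_b U_b\in A\Big)-\Phi_d(A)\Big|\le Cm^{-1/2}+C\sup_y\Phi_d\big((\partial A)^{Cm^{-1/2}}+y\big).$$
Here $(\partial A)^\epsilon$ is the $\epsilon$-neighbourhood of the boundary of $A$.

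**(FN)** (The Fuk–Nagaev inequality; see Nagaev, 1979.) For independent centred real variables $U_b$ and $y>0$,
$$\Pr\Big(\Big|\sum_b U_b\Big|>y\Big)\le Cy^{-4}\sum_b EU_b^4+2\exp\Big(-cy^2\Big/\sum_b EU_b^2\Big).$$

## S.2 Auxiliary lemmas

**Lemma S.1.** *(i) $V_\delta^{-1/2}T^{1/2}(\hat\delta-\delta)\to_dN(0,I)$.*

*(ii) With $V_\ell:=\operatorname{Var}(\ell^{-1/2}\sum_{t\le\ell}\zeta_t)$, we have $\hat V-V_\ell=O_p(\varrho_T)$ and $V_\ell-V\to0$.*

**Lemma S.2.** *For MBB draws, $T^{1/2}(\sigma^*-\hat\sigma)=S^*+\mu_T+r^*$, with the following properties.*

*(i) $S^*=T^{-1/2}\sum_{b=1}^{m+1}U_b^*$, where the $U_b^*$ are independent and centred under $P^*$. The first $m$ are identically distributed with covariance $\ell\hat V$. Moreover, $\max_bE^*|U_b^*|^4=O_p(\ell^2)$ and $P^*(|S^*|>\ell^{1/5})=o_p(\varrho_T)$.*

*(ii) $\mu_T$ depends only on the sample, and*
$$\mu_T=-T^{-1/2}\sum_{t<\ell}(1-t/\ell)(\zeta_t+\zeta_{T+1-t})+o_p(\varrho_T)=O_p(\varrho_T).$$

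*(iii) $P^*(|r^*|>\varrho_T\ell^{-1/20})=o_p(\varrho_T)$.*

**Lemma S.3.** *For MBB draws and any semialgebraic family $\mathcal F$,*
$$\sup_{A\in\mathcal F}\big|P^*\{T^{1/2}(\sigma^*-\hat\sigma)\in A\}-N(0,\hat V)(A)\big|=O_p(\varrho_T).$$

**Lemma S.4.** *Let $Z$ be a centred Gaussian vector whose covariance has eigenvalues in $[c,C]$. Let $L_0$ be linear with $\operatorname{Var}L_0(Z)=1$. Let $q$ be a quadratic form with $|q(z)|\le\epsilon|z|^2$, where $0<\epsilon\le1$. Suppose that, for some $\epsilon'\le C\epsilon$,*
$$|\Gamma(z)-L_0(z)+q(z)|\le\epsilon'(1+|z|)^3\qquad\text{for }|z|\le\epsilon^{-1/3}.$$
*Then*
$$\Pr(\Gamma(Z)\le x)=\Phi(x)+\phi(x)E[q(Z)\mid L_0(Z)=x]+O(\epsilon^2+\epsilon').$$

The next lemma is deterministic. Take $\sigma=(\Sigma,\Xi)$ and $V$ such that $\Sigma$ and $V$ have eigenvalues in $[c,C]$, $|\Xi|\le C$, and $\Xi$ has rank $s$. Define $\lambda,\kappa,L,\omega,b_T$ from $(\sigma,V)$, and put
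$$D(z):=\beta(\sigma+T^{-1/2}z)-\beta(\sigma),\qquad \Gamma(z):=T^{1/2}\operatorname{tr}\{\beta'\Sigma^{-1}D(z)\}/\omega.$$
Let $F(\sigma,V):=\Pr(\Gamma(Z)\le x)$ for $Z\sim N(0,V)$.

**Lemma S.5.** *(i) $c\kappa\le b_T\le C\kappa$.*

*(ii) There is $\kappa_0>0$ such that $|F(\sigma,V)-\Phi(x)-b_T|\le C\kappa(\kappa+\lambda)$ whenever $\kappa\le\kappa_0$.*

*(iii) For every $\kappa_1>0$ there are $c_1>0$ and $T_1$ such that $F(\sigma,V)\ge\Phi(x)+c_1$ whenever $\kappa\ge\kappa_1$ and $T\ge T_1$.*

**Lemma S.6.** *If Assumption 2 holds and $\kappa\to0$, then $T^{1/2}(\hat\gamma-\gamma)/\hat V_\gamma^{1/2}\to_dN(0,1)$.*

## S.3 Proofs of lemmas, corollary and propositions

### S.3.1 Proof of Lemma S.1

The $L^8$ norm of $X_t-X_t^\circ$ is at most $C\rho^t$, so this difference is negligible in all sums below. The filter defining $X_t^\circ$ decays geometrically. Hence the cumulants of $(\eta_t,X_t^\circ)$ up to order eight also have summable envelopes.

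Let $p_t$ be an entry of this process, or the centred product of two entries taken $h\ge0$ periods apart. By the product theorem for cumulants (Brillinger, 1981, Theorem 2.3.2), the cumulants of $p_t$ up to order four are absolutely summable, with a bound free of $h$ and $P$. Thus, for non-random weights $|a_t|\le1$,
$$E\Big|\sum_{t\le t_0}a_tp_t\Big|^4\le Ct_0^2.\tag{S.1}$$

(i) The matrix $(J,\mathcal CJ,\dots,\mathcal C^{l-1}J)$ is bounded and block triangular with identity diagonal blocks. Therefore
$$Q_X=\sum_{j\ge0}\mathcal C^jJ\Sigma_uJ'\mathcal C^{j\prime}\ge cI.\tag{S.2}$$
Since $E\eta_tX_t^{\circ\prime}=0$, (S.1) and least squares algebra give $T^{1/2}(\hat\delta-\delta)=T^{-1/2}\sum\xi_t+o_p(1)$.

Truncating $X_t^\circ$ at $h$ lags changes the normalized sum by $O(\rho^h)$ in $L^2$ and makes the summands mixing. Split the truncated sum into $K$ equal blocks separated by gaps of length $\lfloor T^{1/2}\rfloor$. By (S.1), the gaps are negligible and the fourth-moment Lyapunov ratio of the blocks is $O(1/K)$. For fixed $K$ the blocks are asymptotically independent, by mixing. The summable envelopes give uniform convergence of the variances. Letting $T$, then $K$, then $h$ diverge proves (i).

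(ii) By (S.1) and $\ell\le T^{1/2}$,
$$d_T:=|\hat\Pi-\Pi|+\max_i|\bar\eta_i|=O_p(T^{-1/2}).$$
Also $|e_{j,i}-\eta_{j+i}|\le d_T(1+|X_{j+i}|)$.

Let $\|\cdot\|_p^*$ be the $L^p(P^*)$ norm, with $j$ uniformly distributed. Since $T^{-1}\sum_t(1+|\eta_t|+|X_t|)^8=O_p(1)$, the Hölder and Minkowski inequalities give $\max_i\|e_{j,i}\|_8^*=O_p(1)$ and
$$\max_{0\le h<\ell'\le\ell}\Big\|\sum_{h<i\le\ell'}\big(e_{j,i}e_{j,i-h}'-\eta_{j+i}\eta_{j+i-h}'\big)\Big\|_4^*=O_p(\ell T^{-1/2}).\tag{S.3}$$

Let $S_{j,h}$ be $\sum_{h<i\le\ell'}\eta_{j+i}\eta_{j+i-h}'$ minus its expectation. Its average over $j$ is a weighted sum with weights at most $2\ell/T$. By (S.1), uniformly in $h$ and $\ell'$,
$$E\|S_{j,h}\|_4^*\le C\ell^{1/2},\qquad E|E^*S_{j,h}|\le C\ell T^{-1/2}.\tag{S.4}$$

With $S_j:=\sum_{i\le\ell}\zeta_{j+i}$, these bounds give $\hat V=\ell^{-1}E^*S_jS_j'+O_p(\varrho_T)$. The leading term has mean $V_\ell$. Summability of the second and fourth cumulants of $\zeta_t$ gives, entry by entry,
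$$\sum_{j'}|\operatorname{Cov}(S_jS_j',S_{j'}S_{j'}')|\le C\ell^3.$$
Its variance is therefore $O(\ell/T)$. Finally, $V_\ell-V\to0$ by dominated convergence. The same argument applies with $\xi_t$ in place of $\zeta_t$. ∎

### S.3.2 Proof of Lemma S.2

Define
$$S^*:=T^{-1/2}\sum_t\{\zeta(e_t^*)-E^*\zeta(e_t^*)\},\qquad \mu_T:=T^{-1/2}\sum_t\{E^*\zeta(e_t^*)-\hat\sigma\}.$$

(i) Group the terms of $S^*$ by block, the last block being incomplete or empty. The moment bound follows from (S.3) and (S.4). The tail bound follows from (FN), because $\ell\ge T^{1/12}$.

(ii) We have $\sum_t\{\zeta(\hat\eta_t)-\hat\sigma\}=0$, and
$$E^*\zeta(e_{j,i})=\frac1{T-\ell+1}\sum_j\zeta(\hat\eta_{j+i})-\zeta(\bar\eta_i).$$
Hence, uniformly in $i$,
$$E^*\zeta(e_{j,i})-\hat\sigma=-\frac{1}{T-\ell+1}\Big(\sum_{t<i}\zeta_t+\sum_{t>T-\ell+i}\zeta_t\Big)+O_p(\ell T^{-3/2}+T^{-1}).$$
The term in parentheses has expected norm at most $C\ell^{1/2}$. Each position $i$ occurs $T/\ell+O(1)$ times in the bootstrap sample. Summing over positions gives (ii).

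(iii) Let
$$H^*:=T^{-1/2}\sum_te_t^*X_t^{*\prime},\qquad Q^*:=T^{-1}\sum_tX_t^*X_t^{*\prime}.$$
Least squares algebra gives
$$|r^*|\le T^{-1/2}|Q^{*-1}|\,|H^*|^2.\tag{S.5}$$
Since $|\hat{\mathcal C}^h|\le M(\rho+M|\hat{\mathcal C}-\mathcal C|)^h$, we may work on the event that $|\hat{\mathcal C}^h|\le M\bar\rho^h$ for all $h$, with a fixed $\bar\rho<1$. There $\max_{t\le T+1}\|X_t^*\|_8^*=O_p(1)$.

If $t$ occupies position $i$ of block $b$, then
$$X_t^*=\sum_{h=1}^{i-1}\hat{\mathcal C}^{h-1}Ju_{t-h}^*+\hat{\mathcal C}^{i-1}X^*_{(b-1)\ell+1}.$$
Split $H^*=H_1^*+H_2^*$ accordingly.

The matrix $T^{1/2}H_1^*$ is a sum of independent block contributions. Apply (S.3) and (S.4) with geometric weights in $h$, and use $E\eta_t\eta_{t-h}'=0$ for $h\ge1$. Each contribution then has $L^4(P^*)$ norm $O_p(\ell^{1/2})$ and mean $O_p(\ell T^{-1/2})$. Thus $E^*H_1^*=O_p(1)$, and (FN) gives
$$P^*(|H_1^*|>\ell^{1/5})=o_p(\varrho_T).$$

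The block contributions to $T^{1/2}H_2^*$ are martingale differences, because $E^*e_{j,i}=0$ and $X^*_{(b-1)\ell+1}$ depends only on earlier blocks. By this independence and geometric decay, their $L^8(P^*)$ norms are uniformly $O_p(1)$. Burkholder's inequality gives $\|H_2^*\|_8^*=O_p(\ell^{-1/2})$. Since $\ell\ge T^{1/12}$,
$$P^*(|H_2^*|>\ell^{1/5})=O_p(\ell^{-28/5})=o_p(\varrho_T).$$

It remains to bound $Q^{*-1}$. The recursion for $X_t^*$ yields
$$Q^*-\hat{\mathcal C}Q^*\hat{\mathcal C}'=J\Big(T^{-1}\sum_tu_t^*u_t^{*\prime}\Big)J'+O\big(T^{-1/2}|H^*|+T^{-1}(1+|X_{T+1}^*|^2)\big).$$
Outside an event of $P^*$-probability $o_p(\varrho_T)$, we have $|S^*|\le\ell^{1/5}$, $|H^*|\le2\ell^{1/5}$ and $|X_{T+1}^*|\le T^{1/4}$. The right side is then $J\Sigma_uJ'+o_p(1)$. Solving this Lyapunov equation and using (S.2) gives $Q^*\ge cI$. By (S.5),
$$|r^*|\le CT^{-1/2}\ell^{2/5}=C\varrho_T\ell^{-1/10}.\qquad∎$$

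### S.3.3 Proof of Lemma S.3

For $A\in\mathcal F$, let $A_\epsilon:=A+[-\epsilon,\epsilon]^d$, where $d=\dim\sigma$. This set is obtained by thickening $A$ along one axis at a time.

By the Tarski–Seidenberg theorem, the intermediate sets form semialgebraic families. Each therefore meets every line parallel to an axis in a uniformly bounded number of intervals (Bochnak, Coste and Roy, 1998, Chapter 2). By Fubini's theorem, each thickening adds at most $C\epsilon$ to the normal measure. Applying this to $A$ and to its complement gives
$$\Phi_d(A_\epsilon\setminus A)\le C\epsilon,\qquad \Phi_d\big((\partial A)^\epsilon\big)\le C\epsilon.\tag{S.6}$$
The affine images of the sets in $\mathcal F$ also form a semialgebraic family, so (S.6) is uniform over them.

By (BR), (S.6) and Lemma S.2(i), the law of $T^{-1/2}\sum_{b\le m}U_b^*$ is within $O_p(\varrho_T)$ of $N(0,(m\ell/T)\hat V)$, uniformly over translates of the sets in $\mathcal F$.

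Now condition on the shift $y^*:=\mu_T+T^{-1/2}U_{m+1}^*$, which satisfies $E^*|y^*|=O_p(\varrho_T)$. With probability tending to one, the total variation distance between $N(y^*,(m\ell/T)\hat V)$ and $N(0,\hat V)$ is at most $C(|y^*|+\ell/T)$. This proves the claim for $S^*+\mu_T$, for every semialgebraic family.

Finally, Lemma S.2(iii) gives
$$P^*\{T^{1/2}(\sigma^*-\hat\sigma)\in A\}\le P^*(S^*+\mu_T\in A_{\varrho_T})+o_p(\varrho_T).$$
Together with (S.6), this is the required upper bound. Complements give the lower bound. ∎

### S.3.4 Proof of Lemma S.4

Write $Z=ya+Z_\perp$, where $y:=L_0(Z)$, $a:=\operatorname{Cov}(Z,y)$ and $Z_\perp$ is independent of $y$. Put $Z_x:=xa+Z_\perp$ and $\bar Z:=1+|Z_\perp|$. The event $|Z|>\epsilon^{-1/3}$ has probability $O(\epsilon^2)$, so we discard it.

Suppose that exactly one of the inequalities $\Gamma(Z)\le x$ and $y-q(Z_x)\le x$ holds. Then $x$ lies between $\Gamma(Z)$ and $y-q(Z_x)$, and so
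$$|y-x|\le\max\{|\Gamma(Z)-y|,|q(Z_x)|\}\le C\epsilon(1+|Z|)^3\le C.$$
It follows that $|Z|\le C\bar Z$, and then that $|y-x|\le C\epsilon\bar Z^3$. Consequently,
$$|y-q(Z_x)-x|\le|q(Z)-q(Z_x)|+C\epsilon'\bar Z^3\le C(\epsilon^2+\epsilon')\bar Z^4.$$
Conditioning on $Z_\perp$ shows that this event has probability $O(\epsilon^2+\epsilon')$. Finally,
$$\Pr(y-q(Z_x)\le x)=E\Phi(x+q(Z_x))=\Phi(x)+\phi(x)Eq(Z_x)+O(\epsilon^2).\qquad∎$$

### S.3.5 Proof of Lemma S.5

*Rescaling.* If $R_0$ is upper triangular with positive diagonal, then $R(\Sigma,\Xi R_0)=R(\Sigma,\Xi)R_0$ and $\beta(\Sigma,\Xi R_0)=\beta(\Sigma,\Xi)$. Since $\Xi=\beta R$,
$$\beta(\sigma+T^{-1/2}z)=\beta\big(\Sigma+T^{-1/2}z_u,\ \beta+T^{-1/2}z_wR^{-1}\big).\tag{S.7}$$
The points $(\Sigma,\beta)$ lie in a compact set near which $\beta(\cdot)$ is smooth. The operator norm of $R^{-1}$ is $1/\lambda$, and $\lambda\le C$. Hence $|\dot\beta z|\le C|z|/\lambda$, and for $|z|\le cT^{1/2}\lambda$,
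$$|D(z)|\le\frac{C|z|}{T^{1/2}\lambda},\qquad |D(z)-T^{-1/2}\dot\beta z|\le\frac{C|z|^2}{T\lambda^2}.\tag{S.8}$$

*The normal coordinate.* Let $(\Sigma_1,\Xi_1):=\sigma+T^{-1/2}z$, with associated matrices $\beta_1$ and $R_1$. From $\beta'\Sigma^{-1}\beta=\beta_1'\Sigma_1^{-1}\beta_1=I_s$ we obtain the exact identity
$$2\operatorname{tr}(\beta'\Sigma^{-1}D)=\operatorname{tr}\{\beta_1'(\Sigma^{-1}-\Sigma_1^{-1})\beta_1\}-\|D\|_\Sigma^2.$$
If $|z|\le cT^{1/2}$ and $\Xi_1$ has rank $s$, then $\beta_1$ is bounded whatever the value of $\lambda$. Therefore
$$\omega\Gamma(z)=L(z)-\tfrac12T^{1/2}\|D\|_\Sigma^2+O\big(|z||D|+T^{-1/2}|z|^2\big).\tag{S.9}$$
Also $c\le\omega\le C$, because $L$ is bounded and $L(z)=s/2$ at $z_u=\Sigma$.

Since $s<n$, we can fix a unit vector $p$ with $p'\beta=0$, and hence $p'\Xi=0$.

(i) The upper bound follows from $|\dot\beta z|\le C|z|/\lambda$. For the lower bound, differentiating $\beta=\Xi R^{-1}$ gives $p'(\dot\beta z)=p'z_wR^{-1}$. The functional $L(Z)$ depends only on $Z_u$, so the conditional covariance of $\operatorname{vec}Z_w$ given $L(Z)$ is at least $cI$. Thus
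$$E\big[|p'Z_wR^{-1}|^2\mid L(Z)\big]\ge c\lambda^{-2}.$$

(ii) Let $q(z):=\|\dot\beta z\|_\Sigma^2/(2\omega T^{1/2})$, so that $|q(z)|\le C\kappa|z|^2$. By (S.8) and (S.9), for $|z|\le cT^{1/2}\lambda=c/(\kappa\lambda)$,
$$|\Gamma(z)-L(z)/\omega+q(z)|\le C\big(\kappa\lambda|z|^2+\kappa^2\lambda|z|^3\big).$$
For small $\kappa$, Lemma S.4 applies with $\epsilon=C\kappa$ and $\epsilon'=C\kappa\lambda$.

(iii) The matrix $\Xi_1$ has rank $s$ almost surely. Choose a unit vector $d$ with $|Rd|=\lambda$. Then
$$T^{-1/2}p'z_wd=p'\Xi_1d=p'DR_1d,\qquad |R_1d|\le C(\lambda+T^{-1/2}|z|).$$
Hence
$$|D|\ge\frac{c\,|p'z_wd|}{T^{1/2}\lambda+|z|}.$$
If $\kappa\ge\kappa_1$, then $T^{1/2}\lambda\le\kappa_1^{-1/2}T^{1/4}$. In (S.9), bound the term $O(|z||D|)$ by $\tfrac14T^{1/2}\|D\|_\Sigma^2+CT^{-1/2}|z|^2$. For $|z|\le T^{1/8}$ this gives
$$\Gamma(z)\le L(z)/\omega-c_2(p'z_wd)^2+CT^{-1/4},$$
where $c_2>0$ depends on $\kappa_1$. With $y:=L(Z)/\omega$, it follows that
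$$F(\sigma,V)\ge\Phi(x)+\Pr\big(x<y<x+c_2/2,\ |p'Z_wd|\ge1\big)-o(1).$$
Given $y$, the variable $p'Z_wd$ is Gaussian with variance at least $c$. The last probability is therefore bounded away from zero. ∎

### S.3.6 Proof of Lemma S.6

Assumption 2(ii) and $\Sigma_{u,w}=\tilde B_{\bullet2}\Lambda'$ imply
$$|g(\sigma,\tilde\alpha)|\ge c\lambda|\tilde\alpha-\alpha|.$$
In particular, the singular values of $G_\alpha$ are at least $c\lambda$. The singular values of $G_\delta'$ are bounded away from zero, because $A_{1\bullet}$ has the bounded right inverse $\Sigma_uA_{1\bullet}'$. Thus $cI\le W\le CI$.

Put $r_T:=T^{-1/2}/\lambda$, so that $T^{1/2}r_T^2=r_T/\lambda=\kappa\to0$. Since
$$\sup_{\tilde\alpha}|g(\hat\sigma,\tilde\alpha)-g(\sigma,\tilde\alpha)|=O_p(T^{-1/2}),$$
the first-step estimator has error $O_p(r_T)$. Then $\hat W-W\to_p0$, and in the same way $\hat\alpha-\alpha=O_p(r_T)$.

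Let $K:=(G_\alpha'WG_\alpha)^{-1/2}$. Then $|K|\le C/\lambda$, and $W^{1/2}G_\alpha K$ has orthonormal columns. As $g$ and $f$ are polynomials,
$$(\hat G_\alpha-G_\alpha)K=O_p(\kappa),\qquad K(\hat f_\alpha-f_\alpha)=O_p(\kappa).\tag{S.10}$$
Their second-order Taylor remainders are $O_p(r_T^2)=o_p(T^{-1/2})$.

The first-order condition $K\hat G_\alpha'\hat Wg(\hat\sigma,\hat\alpha)=0$ holds with probability tending to one. It yields
$$K^{-1}T^{1/2}(\hat\alpha-\alpha)=-KG_\alpha'WG_\delta\,T^{1/2}(\hat\delta-\delta)+o_p(1).$$
Together with (S.10), this gives
$$T^{1/2}(\hat\gamma-\gamma)=\psi'T^{1/2}(\hat\delta-\delta)+o_p(1+|Kf_\alpha|),\qquad \hat\psi-\psi=o_p(1+|Kf_\alpha|).$$

Now $f_\delta-\psi=(G_\delta'WG_\alpha K)Kf_\alpha$, and the matrix in parentheses has singular values bounded away from zero. Also $|f_\delta|\le C$, and $|\psi|\ge c$ by Assumption 2(iii). Hence $1+|Kf_\alpha|\le C|\psi|$, so both errors are $o_p(|\psi|)$. Lemma S.1(i) completes the proof. ∎

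### S.3.7 Proof of Proposition 1

The bounds on $\Delta_T$ follow from Lemma S.5(i).

By Lemma S.1, $(\hat\sigma,\hat V)$ satisfies the norm and eigenvalue bounds of Lemma S.5 with probability tending to one. Singular values are Lipschitz, so $\hat\lambda-\lambda=O_p(T^{-1/2})$. Whenever $\hat\lambda>0$,
$$F_T^*(x)=F(\hat\sigma,\hat V)+o_p(N^{-1/2}).\tag{S.11}$$
This is exact for Gaussian draws. For MBB draws it follows from Lemma S.3 and (5). By passing to subsequences, it suffices to treat two cases.

*Case 1: $N^{1/2}\kappa$ is bounded.* Then $T^{1/2}\lambda\to\infty$ and $\hat\lambda/\lambda\to_p1$. Moreover,
$$N^{1/2}\kappa^2\to0,\qquad N^{1/2}\kappa\lambda=(N^{1/2}\kappa)^{1/2}(N/T)^{1/4}\to0.$$
Lemma S.5(ii) gives $F(\hat\sigma,\hat V)=\Phi(x)+\hat b_T+o_p(N^{-1/2})$.

Next, $\hat\Sigma_{u,w}R^{-1}=\beta+o_p(1)$. By the rescaling property, $\hat\beta=\beta+o_p(1)$ and $\hat R=(I_s+o_p(1))R$. Thus $\lambda\hat R^{-1}=\lambda R^{-1}+o_p(1)$. By (S.7), the bounded linear map $\lambda\dot\beta$ changes by $o_p(1)$ when the derivative is taken at $\hat\sigma$ instead of $\sigma$.

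The ratio $b_T/\kappa$ is a uniformly continuous function of $(\lambda\dot\beta,\beta,\Sigma_u,V)$ on the relevant compact set. Hence $\hat b_T-b_T=o_p(\kappa)$. With (S.11),
$$N^{1/2}U(x)^{-1/2}\{F_T^*(x)-\Phi(x)\}=\Delta_T+o_p(1).$$
Given the data, $NF_{T,N}^*(x)$ is binomial with parameters $N$ and $F_T^*(x)$. The Berry–Esseen theorem gives the claim.

*Case 2: $N^{1/2}\kappa\to\infty$, including $\lambda=0$.* Then $\lambda^2=o((N/T)^{1/2})$, and
$$\hat\lambda^2\le2\lambda^2+O_p(T^{-1})=o_p\big((N/T)^{1/2}\big).$$
Thus $\hat\lambda\to_p0$ and $N^{1/2}\hat\kappa\to_p\infty$.

If $\hat\lambda=0$, then $\tau^*=+\infty$. Otherwise, choose $\kappa_1$ small. Apply parts (i) and (ii) of Lemma S.5 when $\hat\kappa\le\kappa_1$, and part (iii) when $\hat\kappa>\kappa_1$. Outside an event of vanishing probability,
$$F(\hat\sigma,\hat V)-\Phi(x)\ge c\min(\hat\kappa,1).$$
By (S.11), the conditional mean of $\tau^*$ diverges to $+\infty$ in probability, while its conditional variance is at most $1/(4U(x))$. Hence $P^*(\tau^*\in I)\to_p0$. Also $\Pr(Z_0+\Delta_T\in I)\to0$.

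In both cases the difference in the statement is bounded and tends to zero in probability, and therefore in $L^1$. ∎

### S.3.8 Proof of Corollary 1

For (i), take expectations in Proposition 1. The limiting rejection probability is strictly increasing in $\Delta_T\ge0$, from $\nu_0$ to one.

For (ii), let $p_T:=\Pr(Z_0+\Delta_T\in I)$, which is non-random. Since $P(\mathcal E\cap\{\tau^*\in I\})=E[1_{\mathcal E}P^*(\tau^*\in I)]$, the difference in (ii) is at most $2E|P^*(\tau^*\in I)-p_T|$. ∎

### S.3.9 Proof of Proposition 2

Let $\hat v$ be the gradient of $\hat d'\theta(\cdot)$ at $\hat\sigma$, divided by $\hat\omega$. Then $\hat v'\hat V\hat v=1$ and $\hat v\to_pv$, with $v'Vv=1$. By Lemma S.2 and Taylor's theorem,
$$\Gamma^*=\hat v'(S^*+\mu_T)+O(\varrho_T\ell^{-1/20})\tag{S.12}$$
outside an event of $P^*$-probability $o_p(\varrho_T)$.

Consider $Y^*:=\ell^{-1/2}\hat v'U_1^*$. It has mean zero, variance one and fourth moment $O_p(1)$. For a bounded Lipschitz function $\varphi$, the average over $j$ of $\varphi(\ell^{-1/2}v'S_j)$ has mean tending to $E\varphi(Z_0)$, by the central limit theorem in Lemma S.1. Its variance tends to zero, by mixing and $\ell/T\to0$.

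With (S.3) and (S.4), the law of $Y^*$ therefore converges weakly to $N(0,1)$ in probability. Its third moment $\hat\mu_3$ is thus $o_p(1)$, and its characteristic function $\hat\varphi$ converges to $e^{-t^2/2}$ uniformly on compact sets.

Restrict attention to an event on which the fourth moment is bounded. For a small $t_0>0$ and $|t|\le t_0m^{1/2}$,
$$\big|\hat\varphi(t/m^{1/2})^m-e^{-t^2/2}\big|\le C\big(|\hat\mu_3||t|^3m^{-1/2}+t^4m^{-1}\big)e^{-t^2/4}.$$
For fixed $K$ and $t_0m^{1/2}\le|t|\le Km^{1/2}$, both terms on the left are exponentially small in $m$, with probability tending to one.

Esseen's smoothing inequality bounds the Kolmogorov distance between $\Phi$ and the normalized sum of $m$ copies of $Y^*$ by $o_p(m^{-1/2})+C/(Km^{1/2})$. Since $K$ is arbitrary, this distance is $o_p(\varrho_T)$.

The incomplete block is independent of the others and centred, and it contributes variance $O_p(\varrho_T^2)$. Together with the factor $m\ell/T$, it changes the cdf by only $O_p(\varrho_T^2)$. By (S.12),
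$$F_T^*(x)=\Phi(x)-\phi(x)v'\mu_T+o_p(\varrho_T).$$

Apply the blocking argument of Lemma S.1 with weights $1-t/\ell$. The two sums
$$\ell^{-1/2}\sum_{t<\ell}(1-t/\ell)v'\zeta_t\qquad\text{and}\qquad \ell^{-1/2}\sum_{t<\ell}(1-t/\ell)v'\zeta_{T+1-t}$$
each converge to $N(0,1/3)$, and they are asymptotically independent by mixing. Lemma S.2(ii) then gives $v'\mu_T/\varrho_T\to_dN(0,2/3)$, which is the first claim.

Finally, $\tau^*$ is the sum of $N^{1/2}U(x)^{-1/2}\{F_T^*(x)-\Phi(x)\}$ and a term that is asymptotically $N(0,1)$ given the data. The other claims follow. ∎

### S.3.10 Proof of Proposition 3

Pass to a subsequence along which $\Delta_T$ either diverges or is bounded.

If $\Delta_T\to\infty$, then $P(\mathcal A_T)\to0$ and the first claim is immediate. If $\Delta_T$ is bounded, then $\kappa=O(N^{-1/2})\to0$. Lemma S.6 gives $P(\gamma\in CS_W)\to1-\nu$, and Corollary 1(ii) gives the first claim.

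Applying Corollary 1(ii) also to $\{\gamma\in CS_R\}$ yields, uniformly on $\mathcal P$,
$$P(\gamma\in CS)=(1-\nu)P(\mathcal A_T)+P(\gamma\in CS_R)\{1-P(\mathcal A_T)\}+o(1).$$
The second claim follows. ∎

### S.3.11 Proof of Proposition 4

(i) Take $X_1=0$, $A_{1\bullet}=\alpha'$ and $\mathcal P_\alpha=[0,2]\times[-1,1]^{n-1}$. Assumption 1 holds for this Gaussian design. Writing $\tilde\alpha=(\tilde\alpha_1,\tilde\alpha_2')'$, the function in Assumption 2(ii) is $(|\tilde\alpha|^2-1,\tilde\alpha_2')'$, which satisfies the required bound. The gradient computed below, evaluated at the true parameters, gives $V_\gamma=1/2$.

Let $\Xi_1$ be the first row of $\Xi$, let $\Xi_2$ be the remaining rows, and put $\vartheta:=(\Xi_2')^{-1}\Xi_1'$. The moment conditions are solved by $A_{1\bullet}\propto(1,-\vartheta')$. This gives
$$\gamma(\sigma)^2=\Sigma_{11}-\frac{\Sigma_{11}\vartheta'\Sigma_{22}\vartheta-(\Sigma_{12}\vartheta)^2}{\Sigma_{11}-2\Sigma_{12}\vartheta+\vartheta'\Sigma_{22}\vartheta}.$$
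With probability tending to one, $\hat\gamma=\gamma(\hat\sigma)$ and $\hat\psi$ is the gradient of this function at $\hat\sigma$.

Jointly, $T^{1/2}(\hat\Sigma_{11}-1)\to_d2^{1/2}Z_0$ and $T^{1/2}\lambda_T\hat\vartheta\to_dZ_1\sim N(0,I_{n-1})$, with independent limits. Setting $\chi:=|Z_1|^2$,
$$T^{1/2}(\hat\gamma-1)\to_d2^{-1/2}(Z_0-a\chi/2).$$
At $\hat\sigma$, the derivative in $\Sigma_{11}$ tends to $1/2$. The derivative in $\Xi_1$ is $-\hat\vartheta/\lambda_T+o_p(1)\to_d-aZ_1/2^{1/2}$. All other derivatives are $o_p(1)$. Hence $\hat V_\gamma\to_d(1+a^2\chi)/2$ jointly, which proves the limit law.

The limiting coverage is
$$E\Big[\Phi\big(c_\nu(1+a^2\chi)^{1/2}+a\chi/2\big)-\Phi\big(-c_\nu(1+a^2\chi)^{1/2}+a\chi/2\big)\Big].$$
Expand in $a$, using $E\chi=n-1$ and $E\chi^2=(n-1)(n+1)$. The result is
$$1-\nu-\tfrac14a^2c_\nu\phi(c_\nu)(n-1)(n-3)+o(a^2),$$
which is below $1-\nu$ for $n\ge4$ and small $a$. As $a\to\infty$, the limit variable tends to $-\chi^{1/2}/2$.

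(ii) Let $z_1$ be the first column of $z_w$, and $\hat\beta_1$ the first column of $\hat\beta$. The function $R_{11}$ is homogeneous of degree one in the first column of $\Xi$. Taylor's theorem gives, for $|z|\le cT^{1/4}$,
$$T^{1/2}\{R_{11}(\hat\sigma+T^{-1/2}z)-\hat R_{11}\}=\dot R_{11}z+\frac{z_1'\hat\Sigma_u^{-1}z_1-(\hat\beta_1'\hat\Sigma_u^{-1}z_1)^2}{2T^{1/2}\hat R_{11}}+O\big(T^{-1/2}(1+|z|)^3\big).$$
Here $\hat R_{11}/\lambda_T\to_p1$. The linear term converges to the second coordinate of $z_1$, and the covariance of $z_1$ under $N(0,\hat V)$ converges to $I_n$. Lemmas S.3 and S.4 yield
$$F_T^*(x)-\Phi(x)=-\frac{(n-1)\phi(x)}{2T^{1/2}\lambda_T}+o_p(T^{-1/4}+N^{-1/2}).$$
For $N=O(T^{1/2})$, the drift of $\tau^*$ is thus bounded and asymptotically non-random. As in Corollary 1, acceptance has probability bounded away from zero and is asymptotically independent of the sample. ∎

### S.3.12 Proof of Proposition 5

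Let $V_0$ be the value of $V$ at $\lambda_T=0$. Under $N(0,V_0)$, we have $Z_w\sim N(0,I_2)$. By Lemma S.1(ii),
$$\hat V-V_0=O_p(\varrho_T+\lambda_T)=o_p(N^{-1/2}).$$
By Lemma S.3 and a total variation bound, we may draw $T^{1/2}(\sigma^*-\hat\sigma)$ from $N(0,V_0)$, at a cost of $o_p(N^{-1/2})$ in $F_T^*(x)$.

Write $T^{1/2}\hat\Sigma_{u,w}=r(\sin\vartheta,\cos\vartheta)'$, and define $\vartheta^*$ in the same way for the draw. Then $r^2/N^{1/2}\to_p1$ and $r\tan\vartheta\to_dZ_1$. The standard error of the first element of $\hat\beta$ is $r^{-1}\cos\vartheta\,\{1+o_p(N^{-1/2})\}$. Hence $t_T=r\tan\vartheta+o_p(1)$.

The first element of $\beta^*$ is $\sin\vartheta^*\{1+O(|\Sigma_u^*-I_2|)\}$. Outside an event of probability $o_p(N^{-1/2})$, we have $|\Sigma_u^*-I_2|\le T^{-1/2}\log T$. Up to that event, $\{\Gamma^*\le x\}$ therefore lies between two events of the form
$$\{\sin\vartheta^*\le\sin\vartheta+x'r^{-1}\cos\vartheta\},\qquad x'=x+o_p(N^{-1/2}).$$

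Define the small angle $\epsilon$ by $\sin(\vartheta+\epsilon)=\sin\vartheta+x'r^{-1}\cos\vartheta$. Outside an event of probability $O(e^{-cr^2})$, the displayed event coincides with the half-plane $\{\sin(\vartheta^*-\vartheta-\epsilon)\le0\}$. That half-plane has probability $\Phi(r\sin\epsilon)$. By the definition of $\epsilon$,
$$r\sin\epsilon=x'+r\tan\vartheta\,(1-\cos\epsilon)=x+\frac{x^2t_T}{2N^{1/2}}+o_p(N^{-1/2}).$$
Thus
$$N^{1/2}\{F_T^*(x)-\Phi(x)\}=\tfrac12x^2\phi(x)\,t_T+o_p(1).$$
The conditional central limit theorem for the binomial completes the proof. ∎
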